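\documentclass[envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Aone}{Alice$_1$}
\newcommand{\Atwo}{Alice$_2$}
\newcommand{\toc}[2]{\noindent\textbf{\ref{#1} #2\hfill\pageref{#1}}\par}
\newcommand{\subtoc}[2]{\indent\ref{#1} #2\dotfill\pageref{#1}\par}

\title{A Zero-One Law for Secrecy over\\ Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
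Two senders who share no randomness and cannot talk to each other use a finite memoryless multiple-access channel (MAC). Call the MAC rectangular if, for every output, the matrix of transition probabilities indexed by the two inputs has rank at most one. We prove that the senders can deliver every function of their private data to the receiver, with arbitrarily small error and leakage, if and only if the MAC is not rectangular. From this we obtain the strong secrecy capacity region of every wiretap MAC which is assisted by free use of a public MAC, one whose output reaches the receiver and the eavesdropper alike. A rectangular public MAC has no effect. All others have the same effect, and the resulting region has a single-letter formula. It follows that the secrecy capacity of classical memoryless MACs can be super-activated, and we determine exactly which public MACs activate which wiretap MACs. Without assistance, we give single-letter criteria for positive secrecy capacity in three classes of channels, one of which is a neighborhood of the non-rectangular public channels. We also show that no finite-letter extension of the standard achievable region detects positivity.
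\end{abstract}

\section*{Contents}

\toc{sect:intro}{Introduction}\medskip
\toc{sect:model}{The Wiretap Multiple-Access Channel}
\subtoc{sub:indep}{With Independent Encoders}
\subtoc{sub:public}{With a Public Channel}
\subtoc{sub:function}{With a Function to Compute}\medskip
\toc{sect:thms}{Coding Theorems}
\subtoc{sub:thmcomp}{For Secure Computation}
\subtoc{sub:thmpub}{For the Wiretap MAC with a Public Channel}
\subtoc{sub:thmpos}{For the Wiretap MAC without Assistance}\medskip
\toc{sect:proofcomp}{Proof of Theorem \ref{thm:comp}}
\subtoc{sub:exp}{Experiments}
\subtoc{sub:secrecy}{How to Obtain Secrecy}
\subtoc{sub:binning}{Random Binning}
\subtoc{sub:break}{Breaking the Symmetry}
\subtoc{sub:concl}{Concluding Steps}\medskip
\toc{sect:proofpub}{Proof of Theorem \ref{thm:pub}}
\subtoc{sub:coding}{Coding}
\subtoc{sub:converse}{Converses}\medskip
\toc{sect:proofpos}{Proof of Theorem \ref{thm:pos}}\medskip
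\toc{sect:discussion}{Discussion}
\subtoc{sub:conf}{Conferencing and Super-Activation}
\subtoc{sub:block}{Necessity of Unbounded Blocklength}\medskip
\toc{app:are}{Proof of Lemma \ref{lem:are}}\medskip
\toc{app:bit}{Proof of Lemma \ref{lem:bit}}

\section{Introduction}\label{sect:intro}

Wyner \cite{Wy} showed that channel noise can hide a message from an eavesdropper. Csisz\'ar and K\"orner \cite{CK78} found the secrecy capacity of every discrete memoryless channel with one sender, and their formula remains valid under strong secrecy \cite{Cs}. The formula also settles the qualitative questions. Secret transmission is possible exactly when the eavesdropper's channel is not less noisy than the receiver's in the sense of K\"orner and Marton \cite{KM}. Two channels without secrecy capacity have none when they are used together.

Much less is understood when there are two senders. The wiretap Multiple-Access Channel (MAC) was studied under weak secrecy in \cite{TY,EU}. Strongly secret achievable regions are due to Yassaee and Aref \cite{YA} and to Wiese and Boche \cite{WB}, and semantic security is treated in \cite{FBS}. For arbitrary channels there are regularized formulas and outer bounds, see \cite{ZFW} for a recent account. In the Gaussian case, structured codes are known to improve on Gaussian random codes \cite{HY,XU}. The difficulty is that the two inputs are independent, while an observer of the output sees them as dependent. Wiese and Boche asked what this independence costs. They gave a channel whose achievable region is trivial unless the encoders hold a conference, and pointed out that they had no converse to show that a conference is really needed.

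The same independence is an obstacle in cryptography. Two parties with a common random string can each send one message to a referee so that he learns a given function of their inputs and nothing else \cite{FKN}. Halevi, Ishai, Kushilevitz and Rabin \cite{HIKR} asked whether the common string can be dispensed with if the referee only sees the sum of the messages. Bitansky, Erabelli, Garg and Ishai \cite{BEGI} proved that it can, for every function and with statistical security. Secure computation of sums over noisy MACs has been studied in connection with untrusted relays \cite{VKT,HWV}. All these schemes start from a channel which conveys the sum of its inputs well. Completeness theorems for arbitrary finite primitives are known in the different setting of two parties who interact and hide their inputs from each other \cite{Ki}.

In the first part of this paper we show that no additive structure is needed. A MAC permits the secure computation of all functions as soon as its output can make independent inputs conditionally dependent, however slightly. For example, let each sender have her own binary symmetric channel to the receiver. If the two noise bits are independent, the sum of two bits cannot be computed securely. If they are dependent in any way, every function can.

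In the second part we apply this to message transmission. Next to a wiretap MAC, the senders may use a public MAC as often as they like. Its output is seen by the receiver and the eavesdropper, but not by the senders, so it gives them neither feedback nor common randomness. We determine the strong secrecy capacity region for every such pair of channels. Either the public MAC is worthless, or the region is a triangle with a single-letter description that does not depend on the public MAC. In particular, two wiretap MACs with zero secrecy capacity can have positive secrecy capacity together. Such super-activation is known for quantum channels \cite{SY,ZW} and for classical wiretap channels under attack by a jammer \cite{BS,NWB}. Here it occurs for classical memoryless channels with a passive eavesdropper. The role of the public MAC resembles that of the symmetric side channels of \cite{SSW}.

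The third part concerns the wiretap MAC on its own. If the receiver's and the eavesdropper's channel are close to the same non-rectangular MAC, the senders can use the channel as its own assistant. They then obtain a positive rate exactly when a single sender who controls both inputs would. We also give exact criteria for deterministic and for rectangular eavesdroppers. These answer the question of Wiese and Boche: there are channels which need a conference, but their example is not one of them.

The mathematical core of the paper is the proof of the first result. On a typical MAC, the sum of the inputs is harder to estimate than either input, and we have to reverse this order. Random binning at a suitable rate leads to a situation in which a bit of the first sender, a bit of the second sender and their sum are equally hard to estimate. The tie is then broken by letting one sender repeat her bit while the other one does not. Any strict advantage of the sum can be amplified to a secure computation.

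\subsubsection{Organization of the paper:} Section \ref{sect:model} defines the coding problems and Section \ref{sect:thms} states the three theorems. They are proved in Sections \ref{sect:proofcomp}--\ref{sect:proofpos}. Section \ref{sect:discussion} contains examples, among them an explicit super-activation. Two auxiliary lemmas are proved in the appendices.

\subsubsection{Notation:} We mostly follow \cite{WB}. All alphabets are finite, logarithms are binary, and $[K]=\{1,\ldots,K\}$. The set of probability distributions on $\X$ is $\P(\X)$, and $\lVert P-Q\rVert=\sum_x\lvert P(x)-Q(x)\rvert$. Mutual information is written $I(X\wedge Y)$, and $[r]_+=\max\{r,0\}$. A \emph{sign} is a random variable with values in $\{-1,1\}$. For $\omega\in\P(\FF_2^d)$ and $\chi\in\FF_2^d$ we put $\hat\omega(\chi)=\sum_g\omega(g)(-1)^{\chi\cdot g}$.

\section{The Wiretap Multiple-Access Channel}\label{sect:model}

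A wiretap MAC is a stochastic matrix $W:\X\times\Y\to\P(\T\times\Z)$. \Aone\ chooses the input from $\X$ and \Atwo\ the input from $\Y$. Bob receives the output in $\T$ and Eve the output in $\Z$. The marginal channels to Bob and Eve are $W_b$ and $W_e$. By $W\otimes W'$ we denote the parallel use of two wiretap MACs with independent noise.

We say that $W_e$ is \emph{less noisy} than $W_b$ if $I(V\wedge Z)\geq I(V\wedge T)$ for every Markov chain $(V,(X,Y),(T,Z))$ with $P_{TZ|XY}=W$. In this definition $X$ and $Y$ may be dependent.

\subsection{With Independent Encoders}\label{sub:indep}

A code of blocklength $n$ consists of stochastic encoders $G_1:[K_1]\to\P(\X^n)$ and $G_2:[K_2]\to\P(\Y^n)$ and a decoder $\phi:\T^n\to[K_1]\times[K_2]$. The messages $M_1,M_2$ are independent and uniformly distributed, and the encoders randomize independently. This is the model of \cite{WB} without common message, common randomness or conference.

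\begin{definition}
The strong secrecy capacity region $\C(W)$ is the set of those $(R_1,R_2)\in\RR_{\geq0}^2$ such that for every $\eps>0$ and all large $n$ there is a code with
\begin{gather*}
 \tfrac1n\log K_\nu\geq R_\nu-\eps\quad(\nu=1,2),\\
 \PP[\phi(T^n)\neq(M_1,M_2)]\leq\eps,\qquad I(M_1M_2\wedge Z^n)\leq\eps.
\end{gather*}
We say that $W$ has \emph{positive secrecy capacity} if $\C(W)\neq\{(0,0)\}$.
\end{definition}

The set $\C(W)$ is closed and convex, and $\C(W^{\otimes n})=n\,\C(W)$.

\subsection{With a Public Channel}\label{sub:public}

An ordinary MAC $A:\X'\times\Y'\to\P(\S)$ can be regarded as a wiretap MAC in which Bob and Eve receive the same output. We then call it \emph{public}. Its secrecy capacity is zero.

\begin{definition}
The capacity region $\C(W|A)$ of $W$ assisted by the public MAC $A$ is the closure of $\bigcup_{k\geq1}\C(W\otimes A^{\otimes k})$.
\end{definition}

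Thus rates are measured per use of $W$, and uses of $A$ are free.

\begin{definition}
A MAC $A$ is \emph{rectangular} if for every $s\in\S$ the matrix $(A(s|x,y))_{x,y}$ has rank at most one.
\end{definition}

\begin{remark}\label{rem:rect}
If $A$ is rectangular, its transition probabilities have the form $A_1(s,x)A_2(s,y)$, and so do those of $A^{\otimes n}$. Hence, if the Alices act independently, all variables of \Aone\ are conditionally independent of all variables of \Atwo\ given the outputs of $A$. If $A$ is not rectangular, then $I(X\wedge Y|S)>0$ for independent uniform inputs $X,Y$ with output $S$.
\end{remark}

\subsection{With a Function to Compute}\label{sub:function}

\begin{definition}\label{def:comp}
Let $f:\K_1\times\K_2\to\F$ be a function between finite sets. The wiretap MAC $W$ \emph{computes $f$ securely} if for every $\eps>0$ there are an $n$, stochastic encoders $G_1:\K_1\to\P(\X^n)$ and $G_2:\K_2\to\P(\Y^n)$, a decoder $\phi:\T^n\to\F$ and a stochastic matrix $\Sigma:\F\to\P(\Z^n)$ such that for every input pair $(k_1,k_2)$
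\[
 \PP[\phi(T^n)\neq f(k_1,k_2)\,|\,k_1,k_2]\leq\eps,\qquad
 \lVert P_{Z^n|k_1,k_2}-\Sigma(\,\cdot\,|f(k_1,k_2))\rVert\leq\eps.
\]
We call $W$ \emph{complete} if it computes every such function securely.
\end{definition}

For a public MAC this says that the receiver learns the value of $f$ and nothing else about the inputs.

\section{Coding Theorems}\label{sect:thms}

\subsection{For Secure Computation}\label{sub:thmcomp}

\begin{theorem}\label{thm:comp}
A public MAC $A$ is complete if and only if it is not rectangular. In that case there is a $\rho>0$ such that every wiretap MAC whose marginals $W_b$ and $W_e$ have the alphabets of $A$ and differ from $A$ by less than $\rho$ in every entry is complete as well.
\end{theorem}

\begin{remark}
If all three alphabets have at least two letters, then almost every MAC is complete. The case $A(x+y|x,y)=1$ is the two-party feasibility result of \cite{BEGI}. The proof of Theorem \ref{thm:comp} uses a compactness argument, and we claim no bound on the blocklength or on $\rho$.
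\end{remark}

\subsection{For the Wiretap MAC with a Public Channel}\label{sub:thmpub}

Define
\begin{equation}\label{eq:Gamma}
 \Gamma(W):=\max\bigl(I(V\wedge T|U)-I(V\wedge Z|U)\bigr),
\end{equation}
where the maximum is over all distributions of the form
\[
 P_X(x)\,P_Y(y)\,P_{UV|XY}(u,v|x,y)\,W(t,z|x,y).
\]
The inputs are independent, but $U$ and $V$ may depend on both. By the support lemma \cite{CK}, applied first to $U$ and then to $V$ for each value of $U$, it is enough to let $U$ and $V$ take $\lvert\X\rvert\lvert\Y\rvert$ values each.

\begin{theorem}\label{thm:pub}
For every wiretap MAC $W$ and every public MAC $A$,
\[
 \C(W|A)=\begin{cases}
   \C(W)&\text{if $A$ is rectangular,}\\
   \{(R_1,R_2)\in\RR_{\geq0}^2:R_1+R_2\leq\Gamma(W)\}&\text{otherwise.}
 \end{cases}
\]
\end{theorem}

\begin{remark}
For fixed $P_X$ and $P_Y$, the expression \eqref{eq:Gamma} is the one-way secret key capacity of Ahlswede and Csisz\'ar \cite{AC} for a source in which one terminal holds the pair $(X,Y)$. No such terminal exists here. The public MAC takes its place.
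\end{remark}

\begin{remark}\label{rem:Gamma}
We have $\Gamma(W)>0$ if and only if $W_e$ is not less noisy than $W_b$. Indeed, if $W_e$ is less noisy, then the difference in \eqref{eq:Gamma} is nonpositive for each value of $U$. Otherwise let $P_{VXY}$ satisfy $I(V\wedge T)>I(V\wedge Z)$. The uniform distribution on $\X\times\Y$ is a product distribution and can be written as $\lambda P_{XY}+(1-\lambda)P'$ with $\lambda>0$. Let $U$ indicate the component, and let $V$ be constant on the second one.
\end{remark}

A code for $W\otimes A^{\otimes k}$ yields a code for $W\otimes A$ at $1/k$ times the rate, since the surplus uses of $W$ can be given constant inputs. Theorem \ref{thm:pub} and Remark \ref{rem:Gamma} therefore characterize super-activation by public channels.

\begin{corollary}\label{cor:act}
Let $W$ have zero secrecy capacity and let $A$ be public. Then $W\otimes A$ has positive secrecy capacity if and only if $A$ is not rectangular and $W_e$ is not less noisy than $W_b$.
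\end{corollary}

Subsection \ref{sub:conf} gives a binary-input channel to which the corollary applies.

\subsection{For the Wiretap MAC without Assistance}\label{sub:thmpos}

We call $W_e$ \emph{essentially deterministic} if any two of the distributions $W_e(\cdot|x,y)$ are equal or have disjoint supports.

\begin{theorem}\label{thm:pos}
Let $W$ be a wiretap MAC.
\begin{enumerate}
 \item If $W$ is complete, then it has positive secrecy capacity if and only if $W_e$ is not less noisy than $W_b$. In particular, this criterion holds whenever $W_b$ and $W_e$ are sufficiently close to the same non-rectangular MAC.
 \item The same criterion holds if $W_e$ is essentially deterministic.
 \item If $W_e$ is rectangular, then $W$ has zero secrecy capacity if and only if $W_e(\cdot|\cdot,y)$ is less noisy than $W_b(\cdot|\cdot,y)$ for every $y$ and $W_e(\cdot|x,\cdot)$ is less noisy than $W_b(\cdot|x,\cdot)$ for every $x$.
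\end{enumerate}
\end{theorem}

\begin{remark}
Lemmas \ref{lem:amp} and \ref{lem:are} give a sufficient condition for completeness which does not require $W_b$ and $W_e$ to be close. We do not determine the unassisted region $\C(W)$, and we leave open the positivity problem outside the three classes above.
\end{remark}

\section{Proof of Theorem \ref{thm:comp}}\label{sect:proofcomp}

In this section the input alphabets of $A$ are denoted by $\X$ and $\Y$.

\subsection{Experiments}\label{sub:exp}

It is convenient to let the Alices make noiseless announcements. These will be removed in Lemma \ref{lem:amp}. In an \emph{experiment}, each Alice draws a private random variable with finitely many values, independently of the other Alice. From it she computes her inputs to a fixed number of channel uses and an announcement. The \emph{view} $\Omega$ consists of the channel outputs and both announcements. For a sign $\xi$ put
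\[
 q(\xi):=\EE\bigl[\EE[\xi|\Omega]^2\bigr].
\]
This measures how well $\xi$ can be estimated from the view. If $\xi_1,\xi_2$ belong to independent experiments, then $q(\xi_1\xi_2)=q(\xi_1)q(\xi_2)$ in the joint experiment. Our main task is to prove the following.

\begin{proposition}\label{prop:key}
If $A$ is not rectangular, then there is an experiment over $A$ with a sign $\sigma$ computed by \Aone\ and a sign $\tau$ computed by \Atwo\ such that
\[
 q(\sigma\tau)>\max\{q(\sigma),q(\tau)\}.
\]
\end{proposition}

We will build this experiment from smaller ones. A \emph{label} is a pair $L\in\Lambda=\FF_2^{d_1}\times\FF_2^{d_2}$ whose first component is computed by \Aone\ and whose second component is computed by \Atwo. Its \emph{posterior} $\omega=\PP[L=\cdot\,|\Omega]$ is a random element of $\P(\Lambda)$. By \emph{replicas} of a random variable we mean copies which, given the view, are drawn independently from its posterior. The variable itself can serve as one of the replicas.

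Suppose that $r$ independent experiments have labels $L^1,\ldots,L^r$ and posteriors $\omega_1,\ldots,\omega_r$, and that each Alice additionally announces a function of her own label components. Write $h(L^1,\ldots,L^r)$ for these announcements. For a sign $\xi=\xi(L^1,\ldots,L^r)$, Bayes' rule gives
\begin{equation}\label{eq:q}
 q(\xi)=\EE\sum_w\frac{\bigl(\sum_{g:h(g)=w}\xi(g)\prod_i\omega_i(g_i)\bigr)^2}{\sum_{g:h(g)=w}\prod_i\omega_i(g_i)},
\end{equation}
where $0/0:=0$. The sum in the numerator is bounded in absolute value by the denominator, so each fraction is a continuous function of $(\omega_1,\ldots,\omega_r)$. Hence $q(\xi)$ depends only on the laws of the $\omega_i$ and is continuous under weak convergence of these laws.

We call a law $\mu$ on $\P(\Lambda)$ \emph{attainable} if it is a weak limit of laws of posteriors of experiments over $A$. The corresponding \emph{limit experiment} has the view $\omega\sim\mu$ and a label drawn from $\omega$. By the continuity just noted, it is enough to prove Proposition \ref{prop:key} for a combination of finitely many limit experiments.

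\subsection{How to Obtain Secrecy}\label{sub:secrecy}

In an experiment over a wiretap MAC, Bob and Eve have different views, both of which include the announcements. We write $q_b$ and $q_e$ accordingly. We say that \Aone\ \emph{can signal} if $W_b(\cdot|x,y)\neq W_b(\cdot|x',y)$ for some $x,x',y$, and similarly for \Atwo.

\begin{lemma}\label{lem:amp}
Let $W$ be a wiretap MAC over which both Alices can signal. Assume that in some experiment over $W$, \Aone\ computes a sign $\sigma$ and \Atwo\ a sign $\tau$ with $q_b(\sigma\tau)>\max\{q_e(\sigma),q_e(\tau)\}$. Then $W$ computes the sum of two bits securely.
\end{lemma}

\begin{proof}
Put $\theta=q_b(\sigma\tau)$ and choose $\theta'$ with $\max\{q_e(\sigma),q_e(\tau)\}<\theta'<\theta$. Let $a,b,c$ be the conditional expectations of $\sigma,\tau,\sigma\tau$ given Eve's view, and let $c_b$ be that of $\sigma\tau$ given Bob's view. The views take finitely many values, so there is a $\gamma\in(0,1]$ such that always
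\begin{equation}\label{eq:gap}
 \lvert c\rvert=1\quad\text{or}\quad\lvert c\rvert\leq1-\gamma.
\end{equation}
Now run $k$ independent copies of the experiment and replace $\sigma$ and $\tau$ by the products of their copies. The conditional expectations multiply. Keeping the notation, we have $\EE c_b^2=\theta^k$ and $\EE a^2,\EE b^2\leq\theta'^k$, and \eqref{eq:gap} holds with the same $\gamma$.

Write the two input bits as $\alpha,\beta\in\{-1,1\}$, so that Bob has to learn $\alpha\beta$. In one round, the Alices run the $k$-fold experiment and announce $u=\alpha\sigma$ and $v=\beta\tau$. They perform $N=\lceil(\theta\theta')^{-k/2}\rceil$ independent rounds. Note that $N\theta^k\to\infty$ and $N\theta'^k\to0$ as $k\to\infty$.

In each round Bob computes $uvc_b=\alpha\beta\,\sigma\tau c_b$, which has mean $\alpha\beta\,\theta^k$ and second moment $\theta^k$. He outputs the sign of the sum over all rounds. By Chebyshev's inequality he errs with probability at most $1/(N\theta^k)$.

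Eve's observation in one round consists of her view and $(u,v)$. Take as reference measure the law of her view times the uniform distribution of $(u,v)$. Her observation then has the density $g+h$ under $(\alpha,\beta)$ and $g-h$ under $(-\alpha,-\beta)$, where
\[
 g=1+\alpha\beta uv\,c,\qquad h=\alpha u\,a+\beta v\,b.
\]
Thus $\lvert h\rvert\leq g$, and by \eqref{eq:gap} either $g=0$ or $g\geq\gamma$. Under the reference measure, $\EE g=1$ and $\EE h^2\leq2\theta'^k$. The Bhattacharyya coefficient of the two densities is therefore
\[
 \EE\sqrt{g^2-h^2}\geq\EE[g-h^2/g]\geq1-2\theta'^k/\gamma.
\]
For $N$ rounds it is at least $1-2N\theta'^k/\gamma$, which tends to one. So the variation distance between Eve's distributions under $(\alpha,\beta)$ and $(-\alpha,-\beta)$ tends to zero. We may take for $\Sigma(\cdot|\alpha\beta)$ her distribution under the inputs $(1,\alpha\beta)$.

It remains to remove the announcements. Each announced bit is sent by repeating one of two letters which Bob can distinguish, while the other Alice repeats a fixed letter. With sufficiently many repetitions, Bob's additional error is arbitrarily small. Eve's additional outputs are obtained from the announcements through a fixed channel, so the variation distance does not grow.\qed
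\end{proof}

The step from sums to arbitrary functions is due to Bitansky, Erabelli, Garg and Ishai \cite{BEGI}. A short proof for two parties is included in Appendix \ref{app:are}.

\begin{lemma}\label{lem:are}
A wiretap MAC which computes the sum of two bits securely is complete.
\end{lemma}

\subsection{Random Binning}\label{sub:binning}

From now on let $A$ be non-rectangular. The next lemma provides a posterior which does not distinguish between the two Alices' parts of the label, and which is not of the all-or-nothing kind.

\begin{lemma}\label{lem:sym}
For all $d_1,d_2\geq1$ there is an attainable law $\mu$ on $\P(\Lambda)$, where $\Lambda=\FF_2^{d_1}\times\FF_2^{d_2}$, with the following properties.
\begin{enumerate}
 \item It is invariant under every affine bijection of $\Lambda$.
 \item There are numbers $\zeta<\eta$ such that for $\omega\sim\mu$ and all distinct nonzero $\chi,\chi'\in\Lambda$,
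 \[
  \EE\,\hat\omega(\chi)^2=\eta,\qquad\EE\,\hat\omega(\chi)^2\hat\omega(\chi')^2=\zeta.
 \]
\end{enumerate}
\end{lemma}

For the proof we need to know how much one further hash bit can concentrate a posterior. The following estimate is proved in Appendix \ref{app:bit}.

\begin{lemma}\label{lem:bit}
Let $\pi\in\P(\X^n\times\Y^n)$ have the first marginal $\pi_1$, and put
\[
 p=\sum_{x,y}\pi(x,y)^2,\qquad t=\sum_x\pi_1(x)^2-p.
\]
Let $b:\X^n\to\FF_2$ be a uniformly random function, let $B_i=\pi_1(b^{-1}(i))$, and let $p'=\sum_{x,y}\pi(x,y)^2/B_{b(x)}$. Then
\[
 \EE p'-p\leq14\,p(1-p)+4t.
\]
\end{lemma}

\begin{proof}[Lemma \ref{lem:sym}]
\emph{Step 1: Each input determines the other.} Let $X,Y$ be independent uniform inputs with output $S$. We have
\[
 H(XY|S)-H(X|YS)-H(Y|XS)=I(X\wedge Y|S)>0,
\]
so we can choose $\rho_1>H(X|YS)$ and $\rho_2>H(Y|XS)$ with $\rho_1+\rho_2<H(XY|S)$.

The Alices send independent uniform words $X^n$ and $Y^n$. \Aone\ draws a sequence of independent uniformly random functions $\X^n\to\FF_2$. In the experiment with index $j\geq0$, she announces the first $\lceil n\rho_1\rceil+j$ of these functions together with their values at $X^n$. \Atwo\ does the same with $\lceil n\rho_2\rceil$ functions of $Y^n$. Let $\Omega_j$ be the view, let $\pi_j$ be the posterior of $(X^n,Y^n)$, and put
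\[
 p_j=\sum_{x,y}\pi_j(x,y)^2,\qquad e_j=1-\EE p_j.
\]
Thus $e_j$ is the probability that two replicas of $(X^n,Y^n)$ differ. We say that two replicas \emph{clash} if they agree in exactly one of their two components.

By the random binning proof of the Slepian--Wolf theorem \cite{SW,Co}, there is a $\delta\in(0,1)$ such that for large $n$ the word $Y^n$ can be estimated from $(X^n,\Omega_0)$, and $X^n$ from $(Y^n,\Omega_0)$, with error probability at most $2^{-\delta n}/4$ each. The same holds with $\Omega_j$ in place of $\Omega_0$. The probability that two replicas agree in the first component only is
\[
 \EE\sum_x\pi_j(x)^2\Bigl(1-\sum_y\pi_j(y|x)^2\Bigr)
 \leq2\,\EE\sum_x\pi_j(x)\Bigl(1-\max_y\pi_j(y|x)\Bigr)\leq\tfrac12\,2^{-\delta n}.
\]
The same bound holds for the second component. Hence, for every $j$,
\begin{equation}\label{eq:clash}
 \PP[\text{two replicas clash}]\leq2^{-\delta n}.
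\end{equation}

\emph{Step 2: Choice of $j$.} We have $H(X^nY^n|\Omega_0)\geq n(H(XY|S)-\rho_1-\rho_2)-2$ and $p_0\leq\max\pi_0$. Fano's inequality gives a constant $c_0>0$ with $e_0\geq c_0$ for large $n$.

Let $J=\lceil n(\log\lvert\X\rvert+1)\rceil$. In the experiment with index $J$, the probability that some other word has the same hash values as $X^n$ is at most $2^{-n}$. With \eqref{eq:clash} this gives $e_J\leq2^{1-\delta n}$.

Fix $\kappa\in(0,1)$ so small that $(1-\kappa)^{\log\lvert\X\rvert+2}\geq2^{-\delta/2}$. Then $(1-\kappa)^Jc_0\geq c_02^{-\delta n/2}>e_J$ for large $n$. So there is a first $j<J$ with $e_{j+1}<(1-\kappa)e_j$. We fix this $j$ and write $p=p_j$ and $e=e_j$. Since $j$ is the first such index,
\begin{equation}\label{eq:elow}
 e\geq c_02^{-\delta n/2}.
\end{equation}
Given $\Omega_j$ and the next hash function, the conditional expectation of $p_{j+1}$ is the number $p'$ of Lemma \ref{lem:bit} for $\pi=\pi_j$. The number $t$ of that lemma has expectation at most $2^{-\delta n}$ by \eqref{eq:clash}. Therefore
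\[
 \kappa e<e_j-e_{j+1}\leq14\,\EE[p(1-p)]+4\cdot2^{-\delta n},
\]
and by \eqref{eq:elow}, for large $n$,
\begin{equation}\label{eq:mixed}
 \EE[p(1-p)]\geq\kappa e/15.
\end{equation}

Put $N=\lceil1/e\rceil$. From \eqref{eq:mixed} we get $1-e=\EE p\geq\kappa e/15$, so $e\leq\bar e:=15/(15+\kappa)<1$. We also get $\EE p^2\leq(1-\kappa e/15)\,\EE p$. As $1/e\leq N\leq2/e$, it follows that
\begin{equation}\label{eq:moments}
 (\EE p)^N\geq(1-\bar e)^{2/\bar e}>0,\qquad(\EE p^2)^N\leq\exp(-\kappa/15)\,(\EE p)^N.
\end{equation}

\emph{Step 3: Labels.} Run $N$ independent copies of the experiment with index $j$. In each copy, the Alices draw new uniformly random functions $h_1:\X^n\to\FF_2^{d_1}$ and $h_2:\Y^n\to\FF_2^{d_2}$. They announce these functions, but not their values. The label $L$ is the sum over all copies of $(h_1(X^n),h_2(Y^n))$. Let $\omega$ be its posterior. Since $\P(\Lambda)$ is compact, we can pass to a subsequence of blocklengths along which the law of $\omega$ converges weakly to some $\mu$, and along which $(\EE p)^N\to\eta$ and $(\EE p^2)^N\to\zeta$. Then $\mu$ is attainable, and $\zeta<\eta$ by \eqref{eq:moments}.

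Fix $r$. The moment $\EE[\omega(g_1)\cdots\omega(g_r)]$ is the probability that $r$ replicas $L^{(1)},\ldots,L^{(r)}$ of $L$ equal $g_1,\ldots,g_r$. These replicas are obtained by drawing $r$ replicas of $(X^n,Y^n)$ in each copy, independently of $h_1$ and $h_2$, and summing their hash values over the copies. By \eqref{eq:clash} and \eqref{eq:elow}, the probability that a clash occurs in any copy is at most $r^2N2^{-\delta n}$, which tends to zero. In the absence of clashes, the hash values obey the following rule:
\begin{quote}
In each copy, equal replicas receive equal values, and different replicas receive independent values which are uniformly distributed on $\Lambda$.
\end{quote}
So the moments of $\mu$ can be computed as limits under the assumption that this rule always applies.

Under the rule, the joint law of $L^{(1)},\ldots,L^{(r)}$ does not change if the same affine bijection is applied to all of them. To see this, apply its linear part to all values and add its constant part to the values of the first copy. A law on $\P(\Lambda)$ is determined by its moments, so $\mu$ is invariant.

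Next, $\EE\,\hat\omega(\chi)^2$ is the expectation of $(-1)^{\chi\cdot(L^{(1)}+L^{(2)})}$. Under the rule this is the probability $(\EE p)^N$ that the two replicas are equal in every copy. Similarly, $\EE\,\hat\omega(\chi)^2\hat\omega(\chi')^2$ is the expectation of
\[
 (-1)^{\chi\cdot(L^{(1)}+L^{(2)})+\chi'\cdot(L^{(3)}+L^{(4)})}.
\]
Given the replicas, a copy contributes the factor one if the vectors $\chi,\chi,\chi',\chi'$ sum to zero within every class of equal replicas, and the factor zero otherwise. Since $\chi$ and $\chi'$ are linearly independent, the factor is one exactly when the first replica equals the second and the third equals the fourth. The expectation under the rule is therefore $(\EE p^2)^N$. Passing to the limit proves the second property.\qed
\end{proof}

\subsection{Breaking the Symmetry}\label{sub:break}

Let $\mu$ be a law from Lemma \ref{lem:sym} with $d_1=d_2=1$. Take $m$ independent limit experiments with this law, with labels $(x_i,y_i)$ and posteriors $\omega_i$. \Atwo\ announces $y_i+y_1$ for $i=2,\ldots,m$. In effect she uses one bit $m$ times, whereas \Aone\ uses $m$ independent bits.

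Put $x=(x_1,\ldots,x_m)$ and $y=y_1$. Let $\pi$ be the posterior of $(x,y)\in\FF_2^m\times\FF_2$, and let $(x',y')$ be a second replica. With $\mathbf1=(1,\ldots,1)$, define
\[
 D_{st}:=\PP[x+x'=s\mathbf1,\ y+y'=t]\qquad(s,t\in\FF_2).
\]

\begin{lemma}\label{lem:rep}
We have $D_{01}=D_{11}$ for every $m$, and $D_{11}>D_{10}$ for large $m$.
\end{lemma}

\begin{proof}
The map $(x_i,y_i)\mapsto(x_i+y_i,y_i)$, applied in the $i$-th experiment only, preserves $\mu$ and the announcements. So it preserves the joint law of the two replicas. If $y\neq y'$, it changes the $i$-th coordinate of $x+x'$ and no other. Hence $x+x'$ is uniformly distributed given $y\neq y'$, and
\begin{equation}\label{eq:D11}
 D_{01}=D_{11}=2^{-m}\,\PP[y\neq y'].
\end{equation}

Consider a single limit experiment with label $(x_1,y_1)$ and posterior $\omega$. Let $b=\EE[(-1)^{y_1}|\omega]$ and $\tilde b=\EE[(-1)^{y_1}|\omega,x_1]$, and put
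\[
 \lambda=\tfrac12\EE[1-b^2],\qquad\tilde\lambda=\tfrac12\EE[1-\tilde b^2].
\]
Then $\lambda-\tilde\lambda=\frac12\EE[(\tilde b-b)^2]$. If this were zero, we would have $\hat\omega(1,1)=\hat\omega(1,0)\,\hat\omega(0,1)$ almost surely. Taking second moments would give $\eta=\zeta$. Hence
\begin{equation}\label{eq:lambda}
 \lambda>\tilde\lambda\geq0.
\end{equation}

We first bound $D_{10}$ from above. Given the view and $y$, the bits $y_i$ are known, and the $x_i$ are independent with the conditional distributions $\omega_i(\cdot|y_i)$. Two independent draws from $\omega_i(\cdot|y_i)$ differ with probability $\delta_i(y_i)=2\,\omega_i(0|y_i)\,\omega_i(1|y_i)$. Since $\mu$ is invariant under the exchange of the two coordinates, $\EE\,\delta_i(y_i)=\tilde\lambda$. Now $D_{10}$ is the expectation of $\prod_i\delta_i(y_i)$ times the posterior probability of the true value of $y$. Bounding this probability by one and using the independence of the experiments, we obtain
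\begin{equation}\label{eq:D10}
 D_{10}\leq\tilde\lambda^m.
\end{equation}

Next we bound $\PP[y\neq y']$ from below. Let $b_m$ be the conditional expectation of $(-1)^y$ given the view of the first $m$ experiments and their announcements. Then $2\,\PP[y\neq y']=\EE[1-b_m^2]$. Let $b$ belong to the $m$-th experiment alone, so that it is independent of $b_{m-1}$. Given these two, the announced sign $s=(-1)^{y_m+y_1}$ has the distribution $(1+s\,b\,b_{m-1})/2$, and
\[
 b_m=\frac{b_{m-1}+sb}{1+s\,b\,b_{m-1}},\qquad
 1-b_m^2=\frac{(1-b^2)(1-b_{m-1}^2)}{(1+s\,b\,b_{m-1})^2}.
\]
Averaging over $s$, with $0/0:=0$, gives
\[
 \EE[1-b_m^2]=\EE\,\frac{(1-b^2)(1-b_{m-1}^2)}{1-b^2b_{m-1}^2}\geq2\lambda\,\EE[1-b_{m-1}^2].
\]
By induction, $\PP[y\neq y']\geq(2\lambda)^m/2$. So $D_{11}\geq\lambda^m/2$ by \eqref{eq:D11}, and the claim follows from \eqref{eq:lambda} and \eqref{eq:D10}.\qed
\end{proof}

Fix $m$ with $D_{11}>D_{10}$. The numbers $D_{st}$ only count pairs of replicas with certain differences. We now single out these pairs by masking $(x,y)$ with a label about which very little is known.

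Take a law from Lemma \ref{lem:sym} on $\Lambda=\FF_2^m\times\FF_2$. From here on, $\eta$ and $\zeta$ denote its constants. Run $k$ further independent limit experiments with this law, and let $(r,r_0)\in\Lambda$ be the sum of their labels. The posterior $\omega$ of this sum is the convolution of the $k$ posteriors. Its law is invariant under translations, and for distinct nonzero $\chi,\chi'$,
\begin{equation}\label{eq:mask}
 \EE\,\hat\omega(\chi)\hat\omega(\chi')=0,\qquad
 \EE\,\hat\omega(\chi)^2=\eta^k,\qquad
 \EE\,\hat\omega(\chi)^2\hat\omega(\chi')^2=\zeta^k.
\end{equation}
The first equation follows from translation invariance. \Aone\ announces $x_i+r_i+x_1+r_1$ for $i=2,\ldots,m$, and the two signs are
\[
 \sigma=(-1)^{x_1+r_1},\qquad\tau=(-1)^{y+r_0}.
\]

\begin{lemma}\label{lem:mask}
For $(s,t)\neq(0,0)$, the limit $Q_{st}=\lim_{k\to\infty}q(\sigma^s\tau^t)/\eta^k$ exists, and
\[
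 Q_{11}=Q_{10}>Q_{01}\geq0.
\]
\end{lemma}

\begin{proof}
Write $\chi=(\chi_1,\ldots,\chi_m,\chi_0)\in\Lambda$ and define
\[
 \Lambda_{st}=\{\chi:\chi_1+\cdots+\chi_m=s,\ \chi_0=t\},\qquad
 F_{st}=\sum_{\chi\in\Lambda_{st}}\hat\pi(\chi)\,\hat\omega(\chi).
\]
Before the last announcement, the posterior of $(x+r,y+r_0)$ is the convolution $\nu=\pi*\omega$, and $\hat\nu=\hat\pi\hat\omega$. The announcement reveals in which of the $2^{m-1}$ cosets of $\{(i\mathbf1,j):i,j\in\FF_2\}$ this vector lies. For the zero coset, Fourier inversion gives
\[
 \sum_{i,j\in\FF_2}(-1)^{si+tj}\,\nu(i\mathbf1,j)=2^{-(m-1)}F_{st}.
\]
In particular, $\lvert F_{st}\rvert\leq F_{00}$. The other cosets arise by translating $\omega$, which is independent of $\pi$, so they contribute equally to \eqref{eq:q}. Hence
\[
 q(\sigma^s\tau^t)=\EE[F_{st}^2/F_{00}].
\]

We show that the denominator can be dropped. Let $R=F_{00}-1$, which is the sum of the terms with $\chi\in\Lambda_{00}\setminus\{0\}$. Then
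\[
 \lvert F_{st}^2/F_{00}-F_{st}^2\rvert=F_{st}^2\lvert R\rvert/F_{00}
 \leq2F_{st}^2\lvert R\rvert+2\lvert F_{st}\rvert R^2.
\]
The first term on the right covers the case $F_{00}\geq1/2$. The second one covers the case $F_{00}<1/2$, in which we use $\lvert F_{st}\rvert\leq F_{00}$ and $\lvert R\rvert>1/2$. As $\lvert\hat\pi\rvert\leq1$, the right-hand side is at most a sum of terms $\lvert\hat\omega(\chi)\hat\omega(\chi')\hat\omega(\chi'')\rvert$ with nonzero arguments and $\chi\neq\chi'$. The number of these terms depends on $m$ only. By the Cauchy--Schwarz inequality and \eqref{eq:mask}, each of them has expectation at most $(\zeta\eta)^{k/2}=o(\eta^k)$.

By \eqref{eq:mask} again, $\EE F_{st}^2=\eta^k\sum_{\chi\in\Lambda_{st}}\EE\,\hat\pi(\chi)^2$. So the limit exists, and
\[
 Q_{st}=\sum_{\chi\in\Lambda_{st}}\EE\,(-1)^{\chi\cdot(x+x',\,y+y')}
 =2^{m-1}\sum_{i,j\in\FF_2}(-1)^{si+tj}D_{ij}.
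\]
The last step uses that the sum over $\chi$ vanishes unless $x+x'\in\{0,\mathbf1\}$. With $D_{01}=D_{11}$ we get
\[
 Q_{11}=Q_{10}=2^{m-1}(D_{00}-D_{10}),\qquad Q_{11}-Q_{01}=2^m(D_{11}-D_{10})>0.
\]
Finally, $Q_{01}\geq0$ because it is a limit of nonnegative numbers.\qed
\end{proof}

\begin{proof}[Proposition \ref{prop:key}]
Repeat the construction with the roles of the Alices exchanged. Use the same $m$ and the same law $\mu$ on $\FF_2\times\FF_2$, which is invariant under this exchange. For the mask, use a law from Lemma \ref{lem:sym} on $\FF_2\times\FF_2^m$, with constants $\zeta'<\eta'$. This gives signs $\sigma'$ of \Aone\ and $\tau'$ of \Atwo\ with $q(\sigma'^s\tau'^t)/\eta'^k\to Q_{ts}$.

Run both constructions independently and consider the signs $\sigma\sigma'$ and $\tau\tau'$. After division by $(\eta\eta')^k$, the value $q(\sigma\sigma'\tau\tau')$ tends to $Q_{11}^2$, while $q(\sigma\sigma')$ and $q(\tau\tau')$ both tend to $Q_{10}Q_{01}<Q_{11}^2$. Fix $k$ so large that the strict inequalities hold. By the continuity of \eqref{eq:q}, they persist when the finitely many limit experiments are replaced by suitable experiments over $A$.\qed
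\end{proof}

\subsection{Concluding Steps}\label{sub:concl}

Let $A$ be non-rectangular. Then both Alices can signal, since otherwise every matrix $(A(s|x,y))_{x,y}$ would have equal rows or equal columns. Proposition \ref{prop:key} and Lemmas \ref{lem:amp} and \ref{lem:are} show that $A$ is complete.

Now keep the experiment of Proposition \ref{prop:key} fixed and run it over another channel. Each of the numbers $q(\sigma),q(\tau),q(\sigma\tau)$ is a finite sum of fractions of the kind seen in \eqref{eq:q}, so it is a continuous function of the channel. The ability to signal is an open condition. Hence the hypotheses of Lemma \ref{lem:amp} hold whenever $W_b$ and $W_e$ are close to $A$, and such a $W$ is complete.

Conversely, let $A$ be rectangular, and suppose that it computes the product of two signs $\alpha,\beta$ as in Definition \ref{def:comp} with parameter $\eps$. Choose $\alpha,\beta$ independent and uniform, and let $\Omega$ be the channel output. By Remark \ref{rem:rect}, $\EE[\alpha\beta|\Omega]=\EE[\alpha|\Omega]\,\EE[\beta|\Omega]$. Together with the bound on the error, this gives
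\[
 1-2\eps\leq\EE\bigl\lvert\EE[\alpha\beta|\Omega]\bigr\rvert\leq\EE\bigl\lvert\EE[\alpha|\Omega]\bigr\rvert
 =\tfrac12\lVert P_{\Omega|\alpha=1}-P_{\Omega|\alpha=-1}\rVert.
\]
But $\alpha\beta$ is independent of $\alpha$, so the right-hand side is at most $\eps$ by the secrecy condition. This is impossible for $\eps<1/3$. The proof of Theorem \ref{thm:comp} is complete.

\section{Proof of Theorem \ref{thm:pub}}\label{sect:proofpub}

We use two known coding theorems. First, over a wiretap channel with one sender, the rate $I(V\wedge T)-I(V\wedge Z)$ is achievable with strong secrecy for every Markov chain $(V,X,(T,Z))$ \cite{CK78,Cs}. This applies to a wiretap MAC if the other Alice sends i.i.d.\ letters. Second, if the pairs $(V_1,X)$ and $(V_2,Y)$ are independent, then $\C(W)$ contains all nonnegative pairs with
\begin{equation}\label{eq:WB}
\begin{aligned}
 R_1&\leq I(V_1\wedge T|V_2)-I(V_1\wedge Z),\\
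 R_2&\leq I(V_2\wedge T|V_1)-I(V_2\wedge Z),\\
 R_1+R_2&\leq I(V_1V_2\wedge T)-I(V_1V_2\wedge Z),
\end{aligned}
\end{equation}
see \cite{YA} and \cite[Subsection 3.1, Case 0]{WB}. The additional terms in the formulation of \cite{WB} are implied by the bound on the sum.

\subsection{Coding}\label{sub:coding}

\begin{lemma}\label{lem:assist}
Let $W$ be any wiretap MAC and let $W'$ be a complete one. For $0\leq R<\Gamma(W)$ there is a $k$ such that $(R,0)$ and $(0,R)$ belong to $\C(W\otimes W'^{\otimes k})$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $(R,0)$. Let $(U,V,X,Y)$ attain the maximum in \eqref{eq:Gamma}, and identify the alphabet of $V$ with a cyclic group. We can write $(U,V)=\Theta(X,Y)$ for a random function $\Theta$ which is independent of $(X,Y)$.

\Aone\ draws $X$, $\Theta$ and a uniform group element $M$, and \Atwo\ draws $Y$, all independently. They send $X$ and $Y$ through one use of $W$. The pair
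\[
 F:=(U,V+M)
\]
is a function of \Aone's data $(X,\Theta,M)$ and \Atwo's datum $Y$. They compute it securely, with parameter $\eps$, over $k$ uses of $W'$. Let $T'$ and $Z'$ be the resulting outputs of Bob and Eve.

The sum $V+M$ is independent of $(U,V,T,Z)$. Hence
\[
 H(M|ZF)-H(M|TF)=H(V|ZU)-H(V|TU)=\Gamma(W).
\]
Bob recovers $F$ from $T'$ with error probability at most $\eps$. The law of $(M,Z,Z')$ is within $\eps$ of a law in which $Z'$ is generated from $F$ alone. Conditional entropy is uniformly continuous, with a modulus which depends on the alphabet of $M$ only \cite{AF}. So, as $\eps\to0$,
\[
 H(M|TT')\leq H(M|TF)+o(1),\qquad H(M|ZZ')\geq H(M|ZF)-o(1).
\]
For small $\eps$ we obtain $I(M\wedge TT')-I(M\wedge ZZ')>R$. Now apply the coding theorem for one sender to $W\otimes W'^{\otimes k}$, with $M$ as the auxiliary variable.\qed
\end{proof}

If $A$ is not rectangular, then it is complete by Theorem \ref{thm:comp}. Lemma \ref{lem:assist} and time-sharing show that $\C(W|A)$ contains the triangle $R_1+R_2\leq\Gamma(W)$. For every $A$ we trivially have $\C(W)\subset\C(W|A)$.

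\subsection{Converses}\label{sub:converse}

Consider a sequence of codes for $W\otimes A^{\otimes k}$ with vanishing error and leakage, and let $S$ denote all outputs of $A$. Fano's inequality and the secrecy condition give
\begin{align}
 \log K_1&\leq I(M_1\wedge T^n|S)-I(M_1\wedge Z^n|S)+o(n),\label{eq:c1}\\
 \log K_2&\leq I(M_2\wedge T^n|M_1S)-I(M_2\wedge Z^n|M_1S)+o(n).\label{eq:c2}
\end{align}

\subsubsection{For arbitrary $A$:}
Put $M=(M_1,M_2)$ and $U_i=(S,T_1,\ldots,T_{i-1},Z_{i+1},\ldots,Z_n)$. Adding \eqref{eq:c1} and \eqref{eq:c2} and using the identity of Csisz\'ar and K\"orner \cite{CK78}, we get
\[
 \log K_1K_2\leq\sum_{i=1}^n\bigl(I(M\wedge T_i|U_i)-I(M\wedge Z_i|U_i)\bigr)+o(n).
\]
For each $i$, the inputs $X_i,Y_i$ are independent, and $((U_i,M),(X_i,Y_i),(T_i,Z_i))$ is a Markov chain. So each summand is at most $\Gamma(W)$, and $R_1+R_2\leq\Gamma(W)$ on $\C(W|A)$.

\subsubsection{For rectangular $A$:}
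We first note a consequence of the two coding theorems. For independent pairs $(V_1,X)$ and $(V_2,Y)$, put
\[
 r_1=I(V_1\wedge T)-I(V_1\wedge Z),\qquad r_2=I(V_2\wedge T|V_1)-I(V_2\wedge Z|V_1).
\]
Then $([r_1]_+,[r_2]_+)\in\C(W)$. If both numbers are positive, they satisfy \eqref{eq:WB}. If $r_2\leq0$, apply the theorem for one sender while \Atwo\ sends according to $P_Y$. If $r_1\leq0$, apply it while \Aone\ sends according to $P_{X|V_1=v}$ for the best $v$.

By Remark \ref{rem:rect}, the pairs $(M_1,X^n)$ and $(M_2,Y^n)$ are independent given $S=s$. The conditioning does not change the channel $W^{\otimes n}$. So the pair of differences in \eqref{eq:c1} and \eqref{eq:c2}, evaluated at $S=s$, is dominated by a point of $\C(W^{\otimes n})=n\,\C(W)$. We average over $s$ and use that $\C(W)$ is closed and convex. This yields $\C(W|A)\subset\C(W)$ and proves Theorem \ref{thm:pub}.

\section{Proof of Theorem \ref{thm:pos}}\label{sect:proofpos}

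If $W_e$ is less noisy than $W_b$, then $\Gamma(W)=0$, and $W$ has zero secrecy capacity by Subsection \ref{sub:converse}. This proves one direction of the first two statements.

\subsubsection{For complete $W$:}
If $W_e$ is not less noisy, then $\Gamma(W)>0$ by Remark \ref{rem:Gamma}. Lemma \ref{lem:assist} with $W'=W$ shows that $W^{\otimes(k+1)}$, and hence $W$, has positive secrecy capacity. The statement about nearby channels follows from Theorem \ref{thm:comp}.

\subsubsection{For essentially deterministic $W_e$:}
We use repetition, in the spirit of advantage distillation \cite{Ma}. Assume that $W_e$ is not less noisy than $W_b$. Then there are two input pairs with the same distribution under $W_e$ and different distributions under $W_b$, for otherwise Eve could simulate Bob's output. If the two pairs agree in one component, the Alice whose letters differ has a channel of positive capacity about which Eve learns nothing.

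Otherwise we name the two pairs $(0,0)$ and $(1,1)$. The distribution $W_b(\cdot|0,1)$ differs from at least one of $W_b(\cdot|0,0)$ and $W_b(\cdot|1,1)$. After exchanging the Alices and the names $0$ and $1$ if necessary, we may assume that $W_b(\cdot|1,1)$ differs from both $W_b(\cdot|0,0)$ and $W_b(\cdot|0,1)$.

Let $X,Y\in\{0,1\}$ be independent with $\PP[X=1]=p$ and $\PP[Y=1]=2/3$. Each Alice repeats her letter $n$ times. Eve's output can be generated from the integer $X-Y$, so as $p\to0$,
\[
 H(X|Z^n)\geq H(X|X-Y)=\tfrac23\,p\log(1/p)+O(p).
\]
Let $E$ be the indicator of the event $W_b(\cdot|X,Y)=W_b(\cdot|1,1)$. Bob can determine $E$ with an error probability that vanishes as $n\to\infty$. Now $E=1$ implies $X=1$, and $\PP[X=1,E=0]\leq p/3$. Hence
\[
 \limsup_{n\to\infty}H(X|T^n)\leq H(X|E)\leq\tfrac13\,p\log(1/p)+O(p).
\]
For small $p$ and large $n$ we get $I(X\wedge T^n)>I(X\wedge Z^n)$, so $W$ has positive secrecy capacity.

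\subsubsection{For rectangular $W_e$:}
If one of the stated conditions fails, one Alice can send secretly while the other one repeats a fixed letter. Assume now that they all hold. The less noisy relation is preserved under products \cite{KM}, so every code satisfies
\[
 I(M_1\wedge T^n)\leq I(M_1\wedge T^n|Y^n)\leq I(M_1\wedge Z^n|Y^n)=I(M_1\wedge Z^n).
\]
The first inequality holds because $M_1$ and $Y^n$ are independent. The equality holds because, by Remark \ref{rem:rect}, they are also independent given $Z^n$. Fano's inequality gives $R_1=0$, and $R_2=0$ follows in the same way. This proves Theorem \ref{thm:pos}.

\section{Discussion}\label{sect:discussion}

\subsection{Conferencing and Super-Activation}\label{sub:conf}

Encoders with positive conferencing capacities in the sense of \cite{WB} can send secretly if and only if $W_e$ is not less noisy than $W_b$. Indeed, on a fixed fraction of the block the conference lets \Aone\ choose both inputs, and no conference can do more than merge the two senders into one. So the channels which need a conference are exactly those which Corollary \ref{cor:act} activates.

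In the example of \cite[Subsection 6.1]{WB}, the inputs are $0$ or $1$. Bob receives $x+y+N_1$ modulo $3$ and Eve receives the integer $2x-2y+N_2$, where $N_1,N_2$ are uniform on $\{0,1\}$. Wiese and Boche show that the region \eqref{eq:WB} is trivial for this channel. But $W_e$ is essentially deterministic, and Bob can distinguish the inputs $(0,0)$ and $(1,1)$ while Eve cannot. By Theorem \ref{thm:pos}, this channel has positive secrecy capacity without any conference.

The following channel $W^*$ does need one. Let $\X=\Y=\FF_2$. Bob receives $x+y$ with probability $1/2$ and an erasure otherwise. Eve receives $x$ or $y$, each with probability $1/2$, and is told which. Her channel is rectangular. If one input is fixed, both she and Bob see the other one through an erasure channel with erasure probability $1/2$. By Theorem \ref{thm:pos},
\[
 \C(W^*)=\{(0,0)\}.
\]

Let $A_+$ be the public MAC which outputs the sum of two bits. Take independent uniform bits $M,X,Y$. \Aone\ sends $X$ over $W^*$ and $X+M$ over $A_+$. \Atwo\ sends $Y$ over both channels. The public output is $M+X+Y$. Bob learns $M$ with probability $1/2$. Eve misses one of $X$ and $Y$, so her observation is independent of $M$. The same works with the roles of the Alices exchanged, and $\Gamma(W^*)\leq\max I(XY\wedge T)=1/2$. Thus
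\[
 \C(W^*\otimes A_+)=\{(R_1,R_2)\in\RR_{\geq0}^2:R_1+R_2\leq1/2\}.
\]
Two channels without secrecy capacity together attain the full capacity that $W^*_b$ would have without an eavesdropper. By Theorem \ref{thm:pub}, the same region is reached with free use of any non-rectangular public MAC in place of $A_+$, for instance two binary symmetric channels with slightly correlated noise.

\subsection{Necessity of Unbounded Blocklength}\label{sub:block}

One might hope to decide positivity by applying \eqref{eq:WB} to a fixed power of the channel. This fails even on fixed alphabets. A similar phenomenon is known for the quantum capacity \cite{CEM}.

\begin{proposition}
For every $N$ there is a wiretap MAC with binary inputs, $\lvert\T\rvert=3$ and $\lvert\Z\rvert=7$ which has positive secrecy capacity, although
\[
 I(V_1V_2\wedge T^n)\leq I(V_1V_2\wedge Z^n)
\]
for all $n\leq N$ and all independent pairs $(V_1,X^n)$ and $(V_2,Y^n)$.
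\end{proposition}

\begin{proof}
Choose $c<1$ with $2c^N>1$, then $\beta\in(0,1/3)$ with $2c^N(1-3\beta)^N\geq1$, and put $\alpha=c\beta$. The inputs are in $\FF_2$. Bob receives $x+y$ with probability $\beta$ and an erasure otherwise. Eve receives $x$, $y$ or $x+y$, each with probability $\alpha$, and is told which. Otherwise she receives an erasure.

Let $n\leq N$, and let $D\subset[n]$ have $d\geq1$ elements. The probability that $D$ is Bob's set of unerased positions is at most $\beta^d$. The probability that $D$ is Eve's set of unerased positions, and that these either all carry $x$ or all carry $x+y$, is
\[
 2\alpha^d(1-3\alpha)^{n-d}\geq\beta^d.
\]
These events are disjoint for different $D$ and independent of the inputs. Moreover $I(V_1\wedge X_D)\geq I(V_1\wedge X_D+Y_D)$, because $Y^n$ is independent of $(V_1,X^n)$. Summing over $D$ gives $I(V_1\wedge T^n)\leq I(V_1\wedge Z^n)$. Exchanging the Alices and conditioning on $V_1$ gives $I(V_2\wedge T^n|V_1)\leq I(V_2\wedge Z^n|V_1)$. The claimed inequality follows by the chain rule.

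Now let $n$ be large. Let $X^n$ be uniform with parity $M$, and let $Y^n$ be uniform on the words of even parity. Bob learns $M$ if none of his outputs is erased. Eve sees at most one linear form in each position. These forms determine $M$ if all of them are $x$ or all of them are $x+y$, with no erasures. In every other case they are independent of $M$. Hence
\[
 I(M\wedge T^n)-I(M\wedge Z^n)=\beta^n-2\alpha^n,
\]
which is positive as soon as $2c^n<1$.\qed
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:are}}\label{app:are}

The encoding of the logical AND below is from \cite{HIKR}. The idea of repairing a leaky encoding by secret sharing is from \cite{BEGI}.

Independent runs of secure computations can be combined, and their errors and variation distances add up. So $W$ securely computes the sum of two binary vectors of any fixed length. It is also enough to treat functions with values in $\FF_2$.

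To compute the AND of two bits, an Alice with bit $1$ contributes the zero vector of $\FF_2^\ell$, and an Alice with bit $0$ contributes a uniformly random vector. The sum is zero if both bits are $1$ and uniform otherwise. Its law depends on the AND only, and it determines the AND with error probability at most $2^{-\ell}$. Hence $W$ securely computes any finite list of ANDs.

Now let $f:\K_1\times\K_2\to\FF_2$. \Aone\ forms the vector $v=(f(k_1,k))_{k\in\K_2}$ and draws bits $z_1,\ldots,z_\ell$ uniformly at random subject to having sum zero. \Atwo\ draws vectors $w_1,\ldots,w_\ell\in\FF_2^{\K_2}$ uniformly at random subject to their sum being the unit vector at $k_2$. Put $o_i=v\cdot w_i+z_i$. Then
\[
 o_1+\cdots+o_\ell=f(k_1,k_2).
\]
For every $i\in[\ell]$ and every $w\in\FF_2^{\K_2}$, the Alices compute the AND of \Aone's bit $v\cdot w+z_i$ and \Atwo's indicator of the event $w_i=w$. This list of ANDs is equivalent to the vector $(o_1,\ldots,o_\ell)$ together with those $w_i$ for which $o_i=1$. In particular, it determines $f(k_1,k_2)$.

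The vector $(o_1,\ldots,o_\ell)$ is uniform on the vectors of parity $f(k_1,k_2)$, and it is independent of $(w_1,\ldots,w_\ell)$. Any $\ell-1$ of the $w_i$ are independent and uniform. So the disclosed $w_i$ are independent and uniform unless all $o_i$ equal $1$, which has probability at most $2^{1-\ell}$. The law of the list is thus within $2^{2-\ell}$ of a law which depends on $f(k_1,k_2)$ only. Letting $\ell$ grow proves the lemma.

\section{Proof of Lemma \ref{lem:bit}}\label{app:bit}

First let $p\geq1/2$. Summing over ordered pairs of distinct points, we have
\[
 1-p'=\sum_{(x,y)\neq(x',y')}\pi(x,y)\,\pi(x',y')\,\frac{1_{\{b(x)=b(x')\}}}{B_{b(x)}}.
\]
The denominators are at most one, and each indicator has expectation at least $1/2$. So $1-\EE p'\geq(1-p)/2$, which gives
\[
 \EE p'-p\leq(1-p)/2\leq p(1-p).
\]

Now let $p<1/2$. The random variable $B_0$ has mean $1/2$ and variance $\frac14\sum_x\pi_1(x)^2=(p+t)/4$. By Chebyshev's inequality, $\min\{B_0,B_1\}<1/4$ has probability at most $4(p+t)$. Outside this event $p'\leq4p$, and always $p'\leq1$. Hence
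\[
 \EE p'-p\leq3p+4(p+t)\leq14\,p(1-p)+4t.
\]
This proves the lemma.

\end{document}
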